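\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Jb}{\overline J}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
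\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}

\title{Real Components under Derived Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether the derived category of a smooth projective real variety determines the number of connected components of its real locus. For nonempty real loci it does so in dimension at most two, and from dimension three on it imposes no bound at all. There are derived equivalent real forms of a single complex threefold, one with connected real locus and the other with arbitrarily many components. Every pair of positive integers occurs in dimension four, and the theorem of Hassett and Tschinkel on real K3 surfaces fails for hyperk\"ahler fourfolds. By contrast, the Euler characteristic of the real locus is a derived invariant in every dimension.
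\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the relation between coherent sheaves on a real algebraic variety and the topology of its real points. Hassett and Tschinkel~\cite{HT} proved that derived equivalent real K3 surfaces have diffeomorphic real loci. This raises the problem of whether the most basic invariant of the real locus, its number of connected components, is preserved by derived equivalences in general. We solve this problem in every dimension for varieties with real points. We also show that the Euler characteristic of the real locus, which is the trace of complex conjugation on cohomology, is always preserved.

Section~\ref{summary} states the results. Section~\ref{overview} outlines the argument in three steps: constructing equivalences from families of curves, counting real components in those families, and extracting invariants from Chern characters. Sections~\ref{sect equiv}, \ref{sect comp} and~\ref{sect inv} carry out these steps in turn.

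\subsection{Summary}\label{summary}

\begin{setting}\label{setting}
A {\em real variety} is a smooth, projective, geometrically connected scheme $X$ over $\R$. We write $s(X)$ for the number of connected components of the closed manifold $X(\R)$. Two real varieties are {\em derived equivalent} if there is an $\R$-linear exact equivalence $D^b(X)\simeq D^b(Y)$ between their bounded derived categories of coherent sheaves.
\end{setting}

Derived equivalent real varieties have the same dimension, and every equivalence is given by an integral kernel~\cite{O1}.

\begin{thm}\label{main}
With the conventions of Setting~\ref{setting}, the following hold.

\medskip

$\bullet$ {\bf Realization:} Let $1\le a\le b$ and $n\ge 3$ be integers. If $n=3$ and $a=1<b$, assume that $b$ is even. Then there are derived equivalent real varieties $X,Y$ of dimension $n$ with
$$
s(X)=a,\qquad s(Y)=b,\qquad X_\C\simeq Y_\C .
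$$

\medskip

$\bullet$ {\bf Hyperk\"ahler fourfolds:} There are derived equivalent real hyperk\"ahler fourfolds $X,Y$ with $s(X)=1$ and $s(Y)=2$.

\medskip

$\bullet$ {\bf Euler characteristics:} Derived equivalent real varieties of any dimension satisfy
$$
\chi(X(\R))=\chi(Y(\R)).
$$

\medskip

$\bullet$ {\bf Curves and surfaces:} If $X,Y$ are derived equivalent real varieties of dimension at most two, both having real points, then $s(X)=s(Y)$. Moreover, $X(\R)$ and $Y(\R)$ have the same Betti numbers with $\Z/2$-coefficients.
\end{thm}

\begin{example}[{\bf Chebyshev threefolds}]\label{chebyshev}
Let $T_{6k}$ be the Chebyshev polynomial of degree $6k$, for $k\geq 1$. The equation
$$
y^2=T_{6k}(t)-x^6-6x-5
$$
defines a family of integral curves of genus two over the projective $t$-line. Let $X$ and $Y$ be its relative compactified Jacobians of degrees $0$ and $1$. These are smooth projective threefolds, derived equivalent over $\R$ and isomorphic over $\C$. The manifold $X(\R)$ is connected, while $Y(\R)$ has $6k$ components.
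\end{example}

\begin{remark}
When $X(\R)\ne\emptyset$, the group $\CH_0(X)/2$ is isomorphic to $(\Z/2)^{s(X)}$, by~\cite{CTI}. Thus the threefolds of Example~\ref{chebyshev} have isomorphic Grothendieck groups and isomorphic complexifications, but arbitrarily different groups of zero-cycles modulo $2$.
\end{remark}

\begin{remark}
We do not address whether emptiness of the real locus is preserved. We also leave undecided whether the pairs $(1,b)$ with $b\ge 3$ odd, which we realize in dimension four, already occur for threefolds.
\end{remark}

\subsection{Precedents and motivations}

The study of derived invariants over nonclosed fields has been guided by Esnault's question of whether the existence of a rational point is such an invariant. Antieau, Krashen and Ward~\cite{AKW} treated curves of genus one, and Hassett and Tschinkel~\cite{HT} treated real K3 surfaces. Ascher, Dasaratha, Perry and Zhou~\cite{ADPZ} showed that the analogue for {\em twisted} K3 surfaces fails, even over $\R$. All of our equivalences are untwisted.

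The closest work to ours is that of Addington, Antieau, Frei and Honigs~\cite{AAFH}, who answered Esnault's question negatively over $\Q$. They observed that the Picard varieties $\Pic^0$ and $\Pic^{g-1}$ of a curve of genus $g$ are derived equivalent over any field. Building on Mukai~\cite{M}, Arinkin~\cite{Ar} and Addington--Donovan--Meachan~\cite{ADM}, they extended this to the family of genus two curves on a K3 surface of degree two. They also evaluated the Brauer class obstructing a universal sheaf on real points, for a K3 surface with empty real locus. Both the equivalence and the Brauer class used below are theirs.

A single real curve gives no example of the kind we seek. As recalled in~\cite{AAFH}, its $\Pic^{g-1}$ always has a real point, and so is isomorphic to $\Pic^0$. Our observation is that the real fibers are nonetheless assembled differently in a family, because the Brauer class changes value when the real locus of the curve disappears.

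The invariance of the Euler characteristic is an equivariant version of the derived invariance of the signature of a complex variety. The latter was reported by Antieau~\cite{An} and refined by Abuaf~\cite{Ab}, and we use the same symmetrization of the Mukai pairing as~\cite{Ab}. The result on surfaces rests on theorems of Colliot-Th\'el\`ene--Ischebeck~\cite{CTI} and Roitman~\cite{R} about zero-cycles.

\section{Overview}\label{overview}

\subsection{Equivalences from curves}

Let $\cC\to B$ be a family of integral curves of genus two, and let $X,Y\to B$ be its compactified Jacobians of degrees $0$ and $1$. For line bundles $F,G$ of these degrees on a fiber, $F\otimes G$ has Euler characteristic zero. Scalars therefore act trivially on the line $\det R\Gamma(F\otimes G)$. These lines define a kernel on the correspondence
$$
X\longleftarrow X\times_B Y\longrightarrow Y,
$$
even when $Y$ carries no universal sheaf, and this kernel induces an equivalence.

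\subsection{Components from signs}

Give a smooth real fiber of $\cC$ the sign $+$ if it has a real point and the sign $-$ otherwise. In our families the real fibers of $X$ and $Y$ over such a point of $B$ are connected tori, whatever the sign. On $X$ the zero section joins these tori across the discriminant, so that $s(X)=s(B)$.

On $Y$ there is an obstruction to joining them. A degree one class $G$ determines a pencil $|G\otimes\omega|$ of divisors of degree three, and these pencils form a smooth conic bundle over all of $Y$. A conjugation invariant divisor of degree three must contain a real point. Hence the conic has real points over fibers of sign $+$ and none over fibers of sign $-$, and $Y(\R)$ breaks apart wherever the sign changes.

\subsection{Invariants from characters}

The Chern character intertwines a derived equivalence with an isometry of even cohomology. This isometry need not preserve degrees, and it commutes with complex conjugation only after the latter is multiplied by $(-1)^p$ on $H^{2p}$. We recover the missing signs from the Mukai pairing, and so express $\chi(X(\R))$ as an equivariant signature.

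The number of components is instead recorded in the kernel of the Chern character. For a surface, this kernel is an extension of numerically trivial line bundles by zero-cycles of degree zero. We separate the two contributions using the duality between the Picard and Albanese varieties.

\section{Equivalences from curves}\label{sect equiv}

\subsection{Preliminaries}

Let $B$ be a real variety. Let $\cC\to B$ be a flat projective morphism whose geometric fibers are integral curves of arithmetic genus two with planar singularities, and whose generic fiber is smooth.

The relative compactified Jacobian $\Jb^d\to B$ parametrizes torsion-free sheaves of rank one and Euler characteristic $d-1$ on the fibers. It is projective over $B$, its formation commutes with base change, and it carries universal sheaves \'etale locally~\cite{AK}. It is flat over $B$ and its geometric fibers are integral surfaces~\cite{AIK}. The sheaves it parametrizes have only scalar automorphisms.

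\begin{defn}
We call the family $\cC\to B$ {\em admissible} if the schemes
$$
X=\Jb^0,\qquad Y=\Jb^1
$$
are smooth over $\R$. They are then real varieties of dimension $\dim B+2$.
\end{defn}

By Fantechi, G\"ottsche and van Straten~\cite[Sections A and B]{FGS}, the family is admissible if it is locally versal. This means that near each complex point, $B$ maps smoothly to the product of the versal deformation spaces of the singularities of the fiber. For a fiber with a single node, it says that the smoothing parameter of the node has nonzero differential on $B$.

\subsection{The kernel}

We use Arinkin's theorem in its form for families. See \cite[Theorems A and C, Remark (2) after Theorem C, and Lemma 6.1]{Ar}; it is applied in the same form in~\cite{ADM,AAFH}.

\begin{thm}[\cite{Ar}]\label{arinkin}
Consider a flat projective family of integral curves with planar singularities over a smooth complex variety, with a section through the smooth loci of the fibers. Let $\Jb$ be its compactified Jacobian of degree zero. Let $j$ be the inclusion, into the fiber square of $\Jb$, of the open set of pairs $(F,F')$ of which at least one is invertible. Let $\cP$ be the line bundle on this open set with fibers
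$$
\det R\Gamma(F\otimes F')\otimes\det R\Gamma(F)^{-1}\otimes \det R\Gamma(F')^{-1}\otimes\det R\Gamma(\cO).
$$
Then $j_*\cP$ is coherent and is the kernel of an autoequivalence of $D^b(\Jb)$.
\end{thm}

The following descent is the argument of~\cite[Sections 2.2 and 4.1]{AAFH}.

\begin{prop}\label{equivalence}
Let $\cC\to B$ be admissible. Suppose that $\cC_\C\to B_\C$ has a section $e$ through the smooth loci of the fibers. Then $X$ and $Y$ are derived equivalent over $\R$, and $X_\C\simeq Y_\C$.
\end{prop}

\begin{proof}
The map $F\mapsto F(e)$ is an isomorphism $X_\C\simeq Y_\C$.

Let $j:W\hookrightarrow X\times_BY$ be the open set where at least one of the two sheaves is invertible. \'Etale locally on $W$, choose universal sheaves $\cF$ and $\cG$. Then $\cF\otimes\cG$ is a flat family of sheaves of Euler characteristic zero. Any two choices are locally isomorphic, by isomorphisms unique up to units on $W$. A unit acts on the determinant of cohomology by its power to the Euler characteristic, hence trivially. So the determinants of cohomology of $\cF\otimes\cG$ glue to a line bundle $\cN$ on $W$, defined over $\R$. Set $\cK=j_*\cN$.

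The formation of $j_*$ commutes with extension of scalars to $\C$. There the section $e$ provides universal sheaves trivialized along $e$, and we may write $\cG=\cF'(e)$. The exact sequence
$$
0\to\cF\otimes\cF'\to\cF\otimes\cF'(e)\to(\cF\otimes\cF'(e))|_e\to0
$$
shows that $\cN_\C$ differs from $\cP$ by line bundles pulled back from the two factors. By the projection formula and Theorem~\ref{arinkin}, $\cK_\C$ is coherent and induces an equivalence. Hence $\cK$ is coherent. Finally, a kernel between smooth projective varieties induces an equivalence if it does so after a field extension~\cite[Lemma 2.12]{O2}.
\end{proof}

\subsection{A supply of families}\label{families}

Put $p(x)=x^6+6x+5$. Its critical points are the numbers $-\zeta$ with $\zeta^5=1$. They are nondegenerate and have distinct critical values
$$
p(-\zeta)=5(1-\zeta).
$$
The only real critical value is $p(-1)=0$.

\begin{defn}
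A polynomial $h\in\R[t]$ of degree $6k>0$ is {\em good} if none of its critical values is a critical value of $p$. We write $\Sigma_h\subset\C$ for the finite set of $t$ such that $h(t)$ is a critical value of $p$.
\end{defn}

For good $h$, consider the family of curves in $\bP(1,1,3)$ given by
\begin{equation}\label{family}
y^2=h(t)z^6-x^6-6xz^5-5z^6 .
\end{equation}
In the coordinates $u=1/t$, $\xi=u^kx$, $\eta=u^{3k}y$, the equation becomes
$$
\eta^2=u^{6k}h(1/u)\,z^6-\xi^6-6u^{5k}\xi z^5-5u^{6k}z^6 .
$$
The two charts define a flat projective family $\cC_h\to\bP^1$. Its fiber at infinity is the smooth curve $\eta^2=\lambda z^6-\xi^6$, where $\lambda$ is the leading coefficient of $h$.

\begin{prop}\label{admissible}
Let $h$ be good, and let $\varphi:B\to\bP^1$ be a surjective morphism of real varieties which is smooth over $\Sigma_h$. Then $\varphi^*\cC_h\to B$ is admissible. The associated varieties $X,Y$ are derived equivalent over $\R$ and isomorphic over $\C$.
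\end{prop}

\begin{proof}
The fiber of $\cC_h$ is smooth outside $\Sigma_h$. For $t_0\in\Sigma_h$, the sextic $h(t_0)-p(x)$ has one double root and four simple roots, so the fiber is integral with one node. In a suitable local coordinate $v$ on the $x$-line, the family near this node is
$$
y^2+v^2=h(t)-h(t_0).
$$
Since $h'(t_0)\ne0$ and $\varphi$ is smooth over $t_0$, the pulled back family is locally versal, hence admissible.

Over $\C$, the point $(x:z:y)=(1:0:\sqrt{-1})$ has the same expression in both charts and is a smooth point of every fiber. Thus Proposition~\ref{equivalence} applies.
\end{proof}

Our second source of families is provided directly by~\cite[Section 4.1]{AAFH}. A line is {\em tritangent} to a plane sextic $f=0$ if the restriction of $f$ to it is a square over $\C$.

\begin{thm}[\cite{AAFH}]\label{aafh}
Let $f\in\Z[x,y,z]$ define a smooth sextic curve with no tritangent line. On the K3 surface $w^2=f$, the preimages of lines form an admissible family over the dual projective plane. The associated varieties $X,Y$ are hyperk\"ahler fourfolds, and they are derived equivalent over $\Q$, hence over $\R$.
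\end{thm}

\section{Components from signs}\label{sect comp}

\subsection{Smooth fibers}

Let $A$ be a real abelian variety of dimension $g$. The identity component of $A(\R)$ is a torus of dimension $g$. The group $\pi_0A(\R)$ is killed by $2$, since $2A(\R)$ lies in the image of the connected group $A(\C)$ under the norm. Hence
\begin{equation}\label{two torsion}
|A(\R)[2]|=2^g\,|\pi_0A(\R)| .
\end{equation}

The next lemma is a special case of the classical description of real Picard varieties~\cite{GH}.

\begin{lemma}\label{connected fibers}
Let $C$ be a smooth real curve of genus two with at most two real Weierstrass points. Then $\Pic^0_C(\R)$ and $\Pic^1_C(\R)$ are nonempty and connected.
\end{lemma}

\begin{proof}
The nonzero points of order two on the Jacobian correspond to unordered pairs among the six Weierstrass points $w_1,\dots,w_6$. Either none or two of these points are real, and in both cases exactly three pairs are conjugation invariant. So $\Pic^0_C(\R)[2]$ has order four, and $\Pic^0_C(\R)$ is connected by~\eqref{two torsion}.

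It remains to find a real point on the torsor $\Pic^1_C$. A real Weierstrass point gives one. If there is none, number the points so that conjugation exchanges $\{w_1,w_2,w_3\}$ with $\{w_4,w_5,w_6\}$. The relations $2w_i\sim K_C$ and $\sum w_i\sim 3K_C$ give $w_1+w_2+w_3\sim w_4+w_5+w_6$. Thus the class of $w_1+w_2+w_3-K_C$ is conjugation invariant.
\end{proof}

\subsection{A conic bundle}

Fix an admissible family $\cC\to B$, and let $B^\circ\subset B$ be the open set over which it is smooth. Write
$$
B^\circ(\R)=B_+\sqcup B_-,
$$
where $B_+$ consists of the points whose fiber has a real point. A smooth proper morphism of smooth $\R$-schemes induces a proper submersion on real points, whose image is open and closed. In particular, $B_+$ and $B_-$ are unions of components of $B^\circ(\R)$.

\begin{prop}\label{separation}
There is an open and closed subset of $Y(\R)$ which contains all points lying over $B_+$ and no point lying over $B_-$.
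\end{prop}

\begin{proof}
Let $G$ be a torsion-free sheaf of rank one with $\chi(G)=0$ on a geometric fiber $C$, possibly singular. The dualizing sheaf $\omega_C$ is invertible of degree two. A nonzero map $G\to\cO_C$ would be injective with cokernel of finite length, which is impossible since $\chi(\cO_C)=-1$. By duality,
$$
H^1(C,G\otimes\omega_C)=0,\qquad \dim H^0(C,G\otimes\omega_C)=2 .
$$
Each local universal sheaf therefore gives a vector bundle of rank two on an \'etale chart of $Y$. Scalars act trivially on the projectivizations of these bundles, so the latter glue to a smooth conic bundle $Q\to Y$ defined over $\R$. The image of $Q(\R)$ in $Y(\R)$ is open and closed. We claim it is the required subset.

Suppose $C$ is a smooth real fiber and $[G]\in\Pic^1_C(\R)$. The real points of the fiber $Q_{[G]}$ are the conjugation invariant members of the pencil $|G\otimes\omega_C|$ of effective divisors of degree three. Such a divisor contains a real point, so there is none if $C(\R)$ is empty. If $C(\R)$ is nonempty then it is infinite, and we can choose a real point outside the base locus of the pencil. The unique member through that point is conjugation invariant.
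\end{proof}

\begin{remark}
The conic bundle $Q$ represents the Brauer class obstructing a universal sheaf on $Y$. The proof depends on $Q$ being smooth over all of $Y$, including the fibers over the discriminant.
\end{remark}

\subsection{Counting components}

For a connected component $U$ of $B^\circ(\R)$, let $Y_U$ denote the closure of its preimage in $Y(\R)$. There are finitely many such $U$, since $B^\circ(\R)$ is semialgebraic.

\begin{prop}\label{count}
Let $\cC\to B$ be admissible, and suppose that every smooth real fiber has at most two real Weierstrass points.

(1) We have $s(X)=s(B)$.

(2) The closed sets $Y_U$ are nonempty and connected, and they cover $Y(\R)$.

(3) If $U\subset B_+$ and $V\subset B_-$, then $Y_U\cap Y_V=\emptyset$.
\end{prop}

\begin{proof}
On a real variety, the real points of a proper Zariski closed subset are nowhere dense in the real locus. So the points lying over $B^\circ(\R)$ are dense in $X(\R)$ and in $Y(\R)$.

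(1) The structure sheaves of the fibers define a section $B\to X$. The induced map $\pi_0B(\R)\to\pi_0X(\R)$ is injective, having a left inverse. Every component of $X(\R)$ meets a real fiber over $B^\circ(\R)$. That fiber is connected by Lemma~\ref{connected fibers} and meets the section, so the map is also surjective.

(2) Over $U$, the map $Y(\R)\to B(\R)$ is a proper submersion, and its fibers are nonempty and connected by Lemma~\ref{connected fibers}. So the preimage of $U$ is nonempty and connected, as is its closure. These finitely many closures cover $Y(\R)$ by density.

(3) This follows from Proposition~\ref{separation}.
\end{proof}

\begin{corollary}\label{formula}
In the situation of Proposition~\ref{admissible}, let $Z\subset B(\R)$ be the preimage under $\varphi$ of the set of real roots of $h$. Then
$$
s(X)=s(B),\qquad s(Y)=|\pi_0(B(\R)\setminus Z)| .
$$
\end{corollary}

\begin{proof}
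The real points of $\Sigma_h$ are the real roots of $h$, so $B^\circ(\R)=B(\R)\setminus Z$.

On the real line, $p$ decreases strictly to its minimum $0$ and then increases strictly. If $h(t)>0$, the curve~\eqref{family} therefore has exactly two real Weierstrass points. If $h(t)<0$, it has no real point. The same holds at $t=\infty$, where the sign of $h$ is taken to be that of its leading coefficient. Thus Proposition~\ref{count} applies, and $B_\pm$ is the set where $h\circ\varphi$ has sign $\pm$.

The roots of $h$ are simple and $\varphi$ is smooth over them. Hence each point of $Z$ has a neighborhood which $Z$ divides into two connected halves, one in $B_+$ and one in $B_-$. It follows that distinct components $U,V$ of the same sign have disjoint closures, so $Y_U\cap Y_V=\emptyset$. For opposite signs the same conclusion is Proposition~\ref{count}(3). The sets $Y_U$ are therefore exactly the components of $Y(\R)$.
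\end{proof}

\begin{example}
The polynomial $T_{6k}$ is good, since its critical values are $\pm1$. Its $6k$ real roots divide the circle $\bP^1(\R)$ into $6k$ arcs. Taking $\varphi$ to be the identity proves the assertions of Example~\ref{chebyshev}.
\end{example}

\subsection{Prescribing the components}

\begin{proof}[Proof of Theorem~\ref{main}, realization]
Taking the product with a projective space preserves derived equivalence and does not change $s$. So we are free to raise the dimension. The smooth projective curve
$$
w^2=-(v-1)(v-2)\cdots(v-2a)
$$
has $a$ real components. This settles the case $a=b$, with $X=Y$. Assume from now on that $a<b$.

We first choose a real variety $B$ with $s(B)=a$, and a smooth function $f:B(\R)\to(-\frac12,\frac12)$ having $0$ as a regular value, such that $\{f\ne0\}$ has $b$ components.

\medskip

$\bullet$ If $b-a$ is odd, let $B$ be the curve above. Let $f$ have $b-a+1$ zeros on one circle and no other zeros.

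$\bullet$ If $b-a$ is even and $a\ge2$, take the same curve. Let $f$ have two zeros on one circle, $b-a$ zeros on a second, and no others.

$\bullet$ If $a=1$ and $b$ is odd, let $B=\bP^2$. Let the zero set of $f$ be the boundary of a union of $b-1$ disjoint closed discs.

\medskip

Embed $B$ in a projective space with coordinates $x_i$. The functions $x_ix_j/\sum_l x_l^2$ embed $B(\R)$ in a Euclidean space. By the Weierstrass theorem, $f$ can be approximated in the $C^1$-topology by a polynomial $\psi$ in these functions. For a close enough approximation and all sufficiently small $\delta\in\R$, the function $\psi+\delta$ takes values in $(-1,1)$, and its zero set is ambient isotopic to that of $f$.

The nonconstant rational map $\psi:B\dashrightarrow\bP^1$ is defined at every real point. When $B$ is a surface, we resolve its indeterminacy by blowing up nonreal closed points, which leaves $B(\R)$ unchanged. So we may assume that $\psi$ is a morphism.

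Take the good polynomial $h=t^6-1$, and put $\varphi=1+\psi+\delta$. Since $\psi$ has finitely many complex critical values, we may choose $\delta$ so that $\varphi$ is smooth over $\Sigma_h$. We have $\varphi(B(\R))\subset(0,2)$, and the only root of $h$ in this interval is $1$. So $Z$ is the zero set of $\psi+\delta$.

Proposition~\ref{admissible} and Corollary~\ref{formula} now give the required $X$ and $Y$. They have dimension three in the first two cases and dimension four in the last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, hyperk\"ahler fourfolds]
Consider the sextic form
$$
f_0=(z^2-x^2-y^2)(x^2+y^2+z^2)^2 .
$$
It is positive at $(0:0:1)$ and negative on the real line $z=0$. Its restriction to any real line is nonzero and has at least four nonreal roots, counted with multiplicity. The space of real lines is compact, so these properties hold for every real sextic $f$ near $f_0$.

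Squares form a closed subset of codimension three in the space of binary sextics, while lines vary in a complete family of dimension two. So the smooth sextics with no tritangent line form a nonempty Zariski open set. Choose $f$ in this set, near $f_0$, with rational coefficients, and clear denominators by a positive factor. Let $X,Y$ be given by Theorem~\ref{aafh}, with $B$ the dual plane.

On every real line, $f$ has at most two real roots counted with multiplicity. Thus Proposition~\ref{count} applies, and $s(X)=s(B)=1$. By parts (2) and (3) of that proposition, to obtain $s(Y)=2$ it suffices to show that $B_+$ and $B_-$ are nonempty and connected.

The sets $\Omega=\{f>0\}$ and $K=\{f\ge0\}$ are bounded subsets of the affine plane $z=1$ containing the origin. By the bound on real roots, each meets every real line in a connected or empty set, so both are convex. Let $U_+$ be the set of real lines meeting $\Omega$, and $U_-$ the set of real lines missing $K$. Both are nonempty and open. The set $U_+$ is connected, being the image of a circle bundle over $\Omega$. The set $U_-$ consists of the lines $\alpha x+\beta y=z$ such that $\alpha x+\beta y<1$ on $K$. It is convex in $(\alpha,\beta)$, hence connected.

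On any other real line, $f$ has a real double root, so the fiber is singular. Therefore $B_\pm=U_\pm\cap B^\circ(\R)$. On a line in $U_\pm$ the real roots of $f$ are simple. If the fiber is singular, the line must then be tangent to the sextic at two distinct conjugate points. A smooth plane sextic in characteristic zero has finitely many bitangents. So $B_\pm$ is the complement of a finite set in the connected surface $U_\pm$, and is nonempty and connected.
\end{proof}

\section{Invariants from characters}\label{sect inv}

\subsection{Conjugation and the Mukai pairing}\label{mukai}

Let $X$ be a real variety of dimension $n$, and let $\sigma$ denote complex conjugation on $X(\C)$. On the even cohomology $H(X)=\bigoplus_p H^{2p}(X(\C),\R)$, define two commuting ring involutions by
$$
u^\vee=(-1)^pu,\qquad c(u)=(-1)^p\sigma^*u,\qquad u\in H^{2p}.
$$
The involution $c$ fixes the Chern classes of vector bundles defined over $\R$. It commutes with pullback and pushforward, since $\sigma$ multiplies the orientation of an $n$-fold by $(-1)^n$.

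An equivalence $\Phi:D^b(X)\simeq D^b(Y)$ with kernel $\cK$ induces an isomorphism
$$
\Phi^H:H(X)\longrightarrow H(Y),\qquad \Phi^H(u)=p_{Y*}\bigl(p_X^*(u\td X)\ch\cK\bigr).
$$
It satisfies $\Phi^H\circ\ch=\ch\circ\,\Phi$ by Grothendieck--Riemann--Roch. It also preserves the Mukai pairing
$$
\langle u,v\rangle=\int_X u^\vee\, v\,\td X
$$
by~\cite{C}; see~\cite[Section 3]{Ab} for this normalization. Since $\cK$ is defined over $\R$, the map $\Phi^H$ commutes with $c$.

\subsection{Euler characteristics}

If $q$ is a nondegenerate real symmetric form preserved by an involution $c$, write $\sgn(c,q)$ for its signature on the $(+1)$-eigenspace minus its signature on the $(-1)$-eigenspace.

\begin{prop}\label{signature}
Suppose $n=2m$. Then $q(u,v)=\frac12(\langle u,v\rangle+\langle v,u\rangle)$ is nondegenerate on $H(X)$, and
$$
\chi(X(\R))=(-1)^m\sgn(c,q).
$$
\end{prop}

\begin{proof}
Since $n$ is even, $\langle v,u\rangle=\int_X u^\vee v\,(\td X)^\vee$. Let $\tau$ be the square root of $\frac12(\td X+(\td X)^\vee)$ with constant term $1$. Then $\tau^\vee=\tau=c(\tau)$, and
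$$
q(u,v)=\int_X(\tau u)^\vee(\tau v).
$$
So $q$ is equivariantly isometric to the nondegenerate form $\int_X u^\vee v$. For this form and $p<m$, the orthogonal summand $H^{2p}\oplus H^{2n-2p}$ is a sum of two $c$-stable isotropic subspaces, and contributes zero. Therefore
$$
(-1)^m\sgn(c,q)=\sgn(c,\iota),
$$
where $\iota$ is the intersection form on $H^n$.

Choose an ample class $L$ defined over $\R$, and let $P^{i,j}$ denote the primitive cohomology of type $(i,j)$. The complex linear extension of $c$ commutes with $L$ and exchanges $P^{i,j}$ with $P^{j,i}$. The form $\iota$ is the orthogonal sum of its restrictions to the real parts of the spaces $L^r(P^{i,j}+P^{j,i})$, where $i\le j$ and $i+j+2r=n$. By the Hodge--Riemann relations, each restriction is definite of sign $(-1)^i$. For $i\ne j$ the trace of $c$ on this space is zero. Hence
$$
\sgn(c,\iota)=\sum_{i=0}^m(-1)^i\Tr(c,P^{i,i}).
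$$

On the other hand, $\chi(X(\R))$ is the Lefschetz number of $\sigma$. Only the spaces $H^{p,p}$ contribute to it, so the Lefschetz decomposition gives
$$
\chi(X(\R))=\sum_p(-1)^p\Tr(c,H^{p,p})=\sum_{i=0}^m\Tr(c,P^{i,i})\sum_{r=0}^{n-2i}(-1)^{i+r}.
$$
The inner sum equals $(-1)^i$, so the two expressions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Euler characteristics]
If $n$ is odd, both real loci are closed manifolds of odd dimension and have Euler characteristic zero. If $n$ is even, $\Phi^H$ preserves both $c$ and $q$, and Proposition~\ref{signature} applies.
\end{proof}

\subsection{Components of surfaces}

For an abelian group $M$, let $M^0$ be its maximal divisible subgroup, and put $d(M)=[M:M^0]$.

\begin{lemma}\label{index}
Let $0\to M'\to M\to M''\to0$ be exact, with $d(M')$ and $d(M'')$ finite. Suppose some homomorphism $w$ from $M$ to a finite group satisfies $M'\cap\ker w=(M')^0$. Then $d(M)=d(M')\,d(M'')$.
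\end{lemma}

\begin{proof}
Let $N$ be the intersection of $\ker w$ with the preimage of $(M'')^0$. It has finite index in $M$. Its image has finite index in the divisible group $(M'')^0$, and so is all of it. Thus $N$ is an extension of $(M'')^0$ by $(M')^0$. It is therefore divisible of index $d(M')d(M'')$, and equals $M^0$.
\end{proof}

Now let $X$ be a real surface with $X(\R)\ne\emptyset$, and put $\Gamma=\Gal(\C/\R)$. Let
$$
T\subset K_0(X),\qquad T_\C\subset K_0(X_\C)
$$
be the kernels of the Chern character with values in $H(X)$. Let $I$ be the image of $T$ in $T_\C/T_\C^0$, and let $V$ be the $\Gamma$-module $T_\C^0[2]$.

\begin{prop}\label{surface formula}
The numbers $d(T)$, $|I|$ and $|V|$ are finite, and
$$
2^{s(X)-1}=\frac{d(T)\,|V|^{1/4}}{|I|\,|V^\Gamma|^{1/2}} .
$$
\end{prop}

\begin{proof}
Write $A_0$ for the Chow group of zero-cycles of degree zero, $\Pic^\tau$ for the group of numerically trivial line bundles, and $P$ for the Picard variety of $X$. Put $g=\dim P$.

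On a smooth surface, the classes in $K_0$ with rank zero and trivial determinant form a group isomorphic to $\CH_0$, see~\cite[Example 15.3.6]{F}. The determinant therefore gives exact sequences
\begin{gather}
0\to A_0(X)\to T\to\Pic^\tau(X)\to0,\label{real sequence}\\
0\to A_0(X_\C)\to T_\C\to\Pic^\tau(X_\C)\to0.\label{complex sequence}
\end{gather}
In each case a line bundle $L$ lifts to $[L]-[\cO]$. The groups $A_0(X_\C)$ and $P(\C)$ are divisible, and $P(\C)$ has finite index in $\Pic^\tau(X_\C)$. So $T^0_\C$ is the preimage of $P(\C)$.

We first compute $d(T)$. By Colliot-Th\'el\`ene and Ischebeck~\cite{CTI}, counting real points modulo two on each component identifies the cokernel of the norm $\CH_0(X_\C)\to\CH_0(X)$ with
$$
H^2(X(\R),\Z/2)=(\Z/2)^{s(X)}.
$$
The restriction of this counting map to $A_0(X)$ has as image the vectors of even sum. Its kernel is the norm of $A_0(X_\C)$, which is divisible. So this kernel is $A_0(X)^0$, and $d(A_0(X))=2^{s(X)-1}$.

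The total Stiefel--Whitney class on $X(\R)$ defines a homomorphism $w$ from $K_0(X)$ to the finite group of units of $H^*(X(\R),\Z/2)$. Stiefel--Whitney classes are the real cycle classes of Chern classes~\cite{BH}. Hence on $A_0(X)$, the map $w$ is $1$ plus the counting map. Lemma~\ref{index} therefore applies to~\eqref{real sequence}, once we know that $d(\Pic^\tau(X))$ is finite.

Since $X$ has a real point, $\Pic(X)=\Pic(X_\C)^\Gamma$. Thus $\Pic^\tau(X)$ is an extension of the finite group $I$ by $P(\R)$, and its maximal divisible subgroup is the identity component of $P(\R)$. We conclude that
\begin{equation}\label{dT}
d(T)=2^{s(X)-1}\,|I|\,|\pi_0P(\R)| .
\end{equation}

It remains to recover $|\pi_0P(\R)|$ from $V$. The failure of $L\mapsto[L]-[\cO]$ to be additive on a pair $L,L'$ is the zero-cycle $c_1(L)c_1(L')$. This vanishes for $L,L'\in P(\C)[2]$, because $L'$ has a square root in $P(\C)$. So the sequence~\eqref{complex sequence} yields an isomorphism of $\Gamma$-modules
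$$
V\simeq P(\C)[2]\oplus A_0(X_\C)[2].
$$
By Roitman's theorem~\cite{R}, the Albanese map identifies the second summand with $\Alb(X)(\C)[2]$. By the Weil pairing, this is the dual $\Gamma$-module of $P(\C)[2]$. An endomorphism of a finite dimensional vector space and its transpose have fixed spaces of the same dimension. Using~\eqref{two torsion}, we obtain
$$
|V|=2^{4g},\qquad |V^\Gamma|=\bigl(2^g\,|\pi_0P(\R)|\bigr)^2 .
$$
Substituting into~\eqref{dT} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, curves and surfaces]
Suppose first that $X$ and $Y$ are surfaces. A derived equivalence induces isomorphisms on $K_0$ over $\R$ and over $\C$, compatible with extension of scalars and with $\Gamma$. By Section~\ref{mukai}, they preserve the kernels of the Chern character. So every term on the right of Proposition~\ref{surface formula} is the same for $X$ and $Y$, and $s(X)=s(Y)$. The mod $2$ Betti numbers of $X(\R)$ are
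$$
s(X),\qquad 2s(X)-\chi(X(\R)),\qquad s(X),
$$
so they too agree with those of $Y(\R)$.

In smaller dimension, we take the product with a projective space to reduce the equality $s(X)=s(Y)$ to the case of surfaces. The real locus is then a point or a union of circles, so $s$ determines its Betti numbers.
\end{proof}

\end{document}
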